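# Superconducting Order from Interchain Pair Hopping in Strongly Repulsive Hubbard Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that singlet pair hopping, however weak, produces superconducting long range order in suitable arrays of Hubbard chains once the repulsion and the coordination number are large enough, with no interchain correlations assumed. For two chains we also give an exactly solvable coupling which makes pair hopping relevant at every finite repulsion without a spin gap.

---

The interlayer tunneling theory of the cuprates [1] requires that pair hopping be able to order electrons whose other interactions are strongly repulsive. The simplest test is a set of Hubbard chains $a,b,\dots$ coupled by the singlet pair hopping operator

$$O_s^{ab}(j)=\Delta^\dagger_{a,j}\Delta_{b,j}+{\rm h.c.},\qquad \Delta^\dagger_j=c^\dagger_{j\uparrow}c^\dagger_{j+1\downarrow}-c^\dagger_{j\downarrow}c^\dagger_{j+1\uparrow}. \tag{1}$$

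For independent repulsive chains this operator is irrelevant. Strong [2] showed by bosonization that it becomes relevant if two chains are already in a particular spin gapped state. Its dimension is then $1/K_\rho$, where the Luttinger parameter $K_\rho$ falls from $1$ to $\frac12$ as the repulsion $U$ grows. The spin gapped state was assumed, however, the operator is only marginal in it at $U=\infty$, and the ordering of a three dimensional array was left open. Here we drop the assumption at large $U$ and prove long range order. We then return to two chains and arbitrary $U$.

Our starting point is the obstacle identified in [2]. At large $U$ the wavefunction factorizes into spinless fermions and a spin chain [3]. Inserting a singlet into the Heisenberg groundstate gives a finite overlap with the groundstate of the longer chain [4], but its sign alternates with the number of electrons to the left of the insertion. The remedy proposed in [2] was to give that sign an expectation value. We use instead the fact that changing the spin state costs only of order $t^2/U$ per site. In a dimerized state [5] the overlap has a part which does not alternate, as is familiar from spin gapped $t$-$J$ chains [6]. We will show that the pair hopping gains more from this part than the change of spin state costs.

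To state the result, take open chains of $L$ sites with

$$H_U=-t\sum_{j,\sigma}(c^\dagger_{j\sigma}c_{j+1\sigma}+{\rm h.c.})+UD-\mu N,\qquad \mu=-2t\cos\pi n. \tag{2}$$

Here $t>0$, $N$ counts electrons and $D$ counts doubly occupied sites. The parameter $0<n<1$ is the density of an isolated chain at $U=\infty$, and we write $s=\sin\pi n$. We couple $N_c$ chains, each to $z$ others:

$$\mathcal H=\sum_a H_{U,a}-\frac{\lambda}{z}\sum_{\langle ab\rangle}\sum_j O_s^{ab}(j),\qquad \lambda>0. \tag{3}$$

We consider two arrays. In array A the chains are identical and every pair is coupled, so $z=N_c-1$. Array B is three dimensional and has interactions of finite range. A bundle of $M$ chains sits at each point of a periodic $\ell\times\ell$ square lattice, with $\ell$ even. Each chain is coupled to those in the four adjacent bundles, so $z=4M$. On one sublattice $\mu$ is replaced by $U-\mu$, so that hole doped and electron doped bundles alternate. At $U=\infty$ we project out doubly occupied sites, or empty sites on the electron doped chains.

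The order parameter is

$$m^2=\liminf\frac1L\sum_j\frac1{N_c^2}\sum_{a,b}\langle\Delta^\dagger_{a,j}\Delta_{b,j}\rangle, \tag{4}$$

where $L,N_c\to\infty$, with $M$ fixed in array B. If $m^2>0$, pairs on arbitrarily distant chains are coherent. Define

$$g=\frac{ts^3}{32}\exp\left(-\frac{16\pi t}{s\lambda}\right). \tag{5}$$

We will prove two bounds, valid for all $\lambda>0$ and $16t\le U\le\infty$. For array A, in equilibrium at temperature $T\ge0$ and with an arbitrary perturbation of norm at most $vN_cL$ added to $\mathcal H$,

$$\lambda m^2\ \ge\ g-\frac{16t^2}{U}-T\ln4-2v. \tag{6}$$

For array B, in any groundstates of definite electron number,

$$\lambda m^2\ \ge\ g-\frac{32t^2+64\lambda^2}{U}-\frac4M\sqrt{5t\lambda+12\lambda^2}. \tag{7}$$

In particular, for any $0<\lambda\le t$, array B has $m^2\ge g/(3\lambda)$ as soon as $U\ge300t^2/g$ and $M\ge50t/g$. In array A, and in array B for large $M$, the coupling needed for order is therefore at most

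$$\frac{[16\pi+o(1)]\,t}{s\ln(U/t)}\qquad(U\to\infty). \tag{8}$$

Thus, although $O_s$ is irrelevant at the decoupled fixed point, the range of $\lambda$ in which that fixed point can be stable shrinks to zero as the repulsion grows.

We begin with a trial state for one chain. In the subspace without double occupancy, identify

$$c^\dagger_{j_1\sigma_1}\cdots c^\dagger_{j_N\sigma_N}|0\rangle\ \longleftrightarrow\ f^\dagger_{j_1}\cdots f^\dagger_{j_N}|0\rangle\otimes|\sigma_1\cdots\sigma_N\rangle,\qquad j_1<\dots<j_N.$$

Projected to this subspace, $H_U$ is the Hamiltonian $H_f$ of free spinless fermions with dispersion $\epsilon_k=-2t\cos k-\mu$. We call its groundstate energy per site $e_\infty$. The projected pair operator is exactly

$$\Delta^\dagger_j=\sqrt2\,f^\dagger_jf^\dagger_{j+1}\otimes I_r,\qquad r=\sum_{l<j}n_l, \tag{9}$$

where $I_r$ inserts the singlet $S=(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$ after the $r$-th spin.

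For odd $N$ consider the two dimer states

$$\chi^+_N=S\otimes\cdots\otimes S\,\otimes\uparrow,\qquad \chi^-_N=\ \uparrow\otimes\,S\otimes\cdots\otimes S.$$

An insertion which respects the dimer pattern gives overlap $1$. Every other insertion, including those next to the unpaired spin, gives $-\frac12$. This follows from the identity $\langle S_{12}|\big(|\sigma\rangle_1|S_{23}\rangle\big)=-\frac12|\sigma\rangle_3$. Hence

$$\langle\chi^\pm_{N+2}|I_r|\chi^\pm_N\rangle=\tfrac14\pm\tfrac34(-1)^r,\qquad 0\le r\le N. \tag{10}$$

Let $\psi=\sum_N\psi_N$ be any real, normalized spinless fermion state containing only odd $N$. Let $\rho$ be the equal mixture of the two electron states $\sum_N\psi_N\otimes\chi^\pm_N$. The alternating terms in (10) cancel between the two, leaving

$${\rm Tr}\,\rho H_U=\langle\psi|H_f|\psi\rangle,\qquad {\rm Tr}\,\rho\Delta^\dagger_j=\frac{p_j}{\sqrt8},\qquad p_j=\langle\psi|f^\dagger_jf^\dagger_{j+1}|\psi\rangle. \tag{11}$$

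No expectation value for the sign $(-1)^r$ is needed.

Now put every chain in the state $\rho$. On the electron doped chains we first make the transformation $c_{j\sigma}\to(-1)^jc^\dagger_{j\sigma}$. It returns their Hamiltonian to (2), up to a constant which we drop, and exchanges $\Delta_j$ with $\Delta_j^\dagger$. Since $p_j$ is real, the energy per chain in either array is

$$\langle H_f\rangle-\frac\lambda8\sum_jp_j^2\ \le\ \Big\langle H_f-\eta\sum_j(f^\dagger_jf^\dagger_{j+1}+{\rm h.c.})\Big\rangle+\frac{8\eta^2L}{\lambda} \tag{12}$$

for every $\eta>0$, by completing the square.

Choose $\psi$ to be the lowest odd state of the quadratic Hamiltonian on the right. The open ends affect its energy only at order one. So does the restriction to odd $N$, because the local unitary $f_1+f_1^\dagger$ reverses the parity. Its energy per site therefore tends to $e_\infty-w(\eta)$, where

$$w(\eta)=\int_0^\pi\frac{dk}{2\pi}\left(\sqrt{\epsilon_k^2+4\eta^2\sin^2k}-|\epsilon_k|\right)\ \ge\ \frac{\eta^2}{2\pi t}\int_{-\epsilon_-}^{\epsilon_+}\frac{\sin k\;d\epsilon}{\sqrt{\epsilon^2+4\eta^2}}$$

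and $\epsilon_\pm=2t\mp\mu$. As a function of $\epsilon$, $\sin k$ is concave, so it is at least $s(1-|\epsilon|/\epsilon_\pm)$ on the two sides of zero. These sides contribute at least $s[\ln(\epsilon_\pm/\eta)-1]$ to the last integral. Since $\epsilon_+\epsilon_-=4t^2s^2$,

$$w(\eta)\ge\frac{s\eta^2}{\pi t}\left[\ln\frac{2ts}{\eta}-1\right].$$

For $\eta=2ts\exp[-\frac32-8\pi t/(s\lambda)]$ this gives $w-8\eta^2/\lambda\ge s\eta^2/(2\pi t)\ge g$, where we used $\pi e^3/2<32$. The groundstate energy of either array thus obeys

$$\frac{E_0}{N_cL}\le e_\infty-g+o(1). \tag{13}$$

Here and below $o(1)$ vanishes in the thermodynamic limit.

We next bound the energy which a chain can gain by itself, in any state. Let $U\ge8t$, and split the hopping into a part $H^{(0)}$ which conserves $D$ and a remainder $H^{(1)}$. On a bond, $H^{(1)}$ connects only the singlet to one normalized state $|\varphi\rangle$ with a doubly occupied site. The matrix element has magnitude $2t$, so this bond term is at least $-\frac U4|\varphi\rangle\langle\varphi|-16t^2/U$. Summing over bonds,

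$$H^{(1)}\ge-\tfrac12UD-16t^2L/U.$$

Write $N=N_1+2D$, where $N_1$ counts singly occupied sites. Since $U/2\ge2\mu$,

$$H_U\ge H^{(0)}-\mu N_1-16t^2L/U.$$

Decompose a state into components $\Psi_Q$ with a definite set $Q$ of singly occupied sites. The operator $H^{(0)}$ moves one element of $Q$ by one step, and each such block has norm at most $t$. The expectation of $H^{(0)}-\mu N_1$ is therefore no smaller than that of $H_f$ in the spinless state with amplitudes $\|\Psi_Q\|$. This proves

$$H_U/L\ \ge\ e_\infty-16t^2/U-o(1). \tag{14}$$

Equation (6) now follows. In array A the pair hopping energy per site is $-\lambda$ times the average in (4), up to $o(1)$. The free energy cannot exceed the groundstate energy, and the entropy per site is at most $\ln4$. The equilibrium value of $\mathcal H/(N_cL)$ therefore exceeds the bound (13) by at most $T\ln4+2v$. Subtracting (14) gives (6). At $U=\infty$ there is also an upper bound of the same exponential form [7], so that $\ln m\asymp-t/\lambda$ for small $\lambda$. This is the behavior of a marginally relevant coupling.

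For array B the energy controls only adjacent bundles, and we must show that phase fluctuations do not destroy the order at long distances. We use reflection positivity [8], which allows a staggered chemical potential [9]. We keep the particle-hole transformed variables, in which every chain has the Hamiltonian (2). Let $X_{x,j}$ and $R_{x,j}$ be the averages over bundle $x$ of

$$\xi_j=\tfrac12(\Delta_j+\Delta_j^\dagger)\qquad{\rm and}\qquad\tfrac12(\Delta_j-\Delta_j^\dagger),$$

both of which have norm at most $1$. Then

$$\mathcal H=\sum_aH_{U,a}-J\sum_{\langle xy\rangle,j}(X_{x,j}X_{y,j}+R_{x,j}R_{y,j}),\qquad J=\tfrac12\lambda M. \tag{15}$$

All the single chain operators here are even in the fermions. They act as real matrices on separate factors of a tensor product.

Let $\Psi$ be a groundstate with a definite number of the original electrons. Then $\langle R_{x,j}R_{y,j}\rangle=\langle X_{x,j}X_{y,j}\rangle$ for adjacent bundles. Let $G$ be the average of this quantity over adjacent bundles and over $j$, so that the pair hopping energy per site is $-2\lambda G$. Let $\delta$ be the mean density of doubly occupied sites. Applying (14) to the first term of $H_U=H_{U/2}+\frac12UD$ and comparing with (13), we find

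$$2\lambda G\ \ge\ g-\frac{32t^2}{U}+\frac{U\delta}{2}-o(1). \tag{16}$$

At $U=\infty$ the terms containing $U$ are absent and $\delta=0$.

Fix $j$ and omit it from the notation. For any real numbers $h_x$, the form (15) implies [10]

$$\mathcal H(h)\equiv\mathcal H-J\sum_{\langle xy\rangle}(h_x-h_y)(X_x-X_y)+\frac J2\sum_{\langle xy\rangle}(h_x-h_y)^2\ \ge\ E_0. \tag{17}$$

Let $u_x$ be a real, normalized Fourier mode of wavevector $q\ne0$, and set

$$\gamma_q=\tfrac12(\cos q_1+\cos q_2),\qquad\kappa=4J(1-\gamma_q),\qquad X(u)=\sum_xu_xX_x.$$

With $h=\theta u$, inequality (17) reads

$$\mathcal H-E_0-\theta\kappa X(u)+\tfrac12\theta^2\kappa\ge0. \tag{18}$$

The usual way of testing (18) would give a bound that deteriorates at large $U$, because $\xi$ creates double occupancy. We therefore introduce $\tilde\xi=P\xi P$, where $P$ excludes double occupancy of sites $j$ and $j+1$ of that chain. We define $\tilde X$ from $\tilde\xi$ as $X$ was defined from $\xi$. Evaluate (18) in the state $[1+\theta\alpha\tilde X(u)]\Psi$ with $\alpha$ real. The term of order $\theta$ must vanish, and the term of order $\theta^2$ gives

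$$\alpha^2\Gamma-2\alpha\kappa F(u)+\tfrac12\kappa\ge0,$$

where

$$F(u)={\rm Re}\langle\tilde X(u)X(u)\rangle,\qquad\Gamma=\tfrac12\langle[\tilde X(u),[\mathcal H,\tilde X(u)]]\rangle.$$

Since $\alpha$ is arbitrary, $F(u)^2\le\Gamma/(2\kappa)$.

The operator $\tilde\xi$ commutes with $D$, so $U$ does not appear in the double commutator. Within a chain, the terms which contribute are three hopping bonds and $-\mu(n_j+n_{j+1}-2)$, of total norm at most $10t$. Summed over chains they give at most $40t/M$. Each coupled pair of chains has three pair hopping terms which contribute, each of norm at most $\lambda/M$. These give at most

$$\sum_{\langle xy\rangle}M^2\cdot4\cdot\frac{3\lambda}{M}\cdot\frac{(|u_x|+|u_y|)^2}{M^2}\le\frac{96\lambda}{M}.$$

Hence $\Gamma\le(20t+48\lambda)/M$, and

$$|F(u)|\le\frac1M\sqrt{\frac{12+5t/\lambda}{1-\gamma_q}}. \tag{19}$$

Now form $\ell^{-2}\sum_u\gamma_qF(u)$ over an orthonormal basis of modes, including the constant one. The full sum is the average of ${\rm Re}\langle\tilde X_xX_y\rangle$ over adjacent $x,y$. The constant mode alone gives its average over all $x,y$. For the other modes we use $1-\gamma_q\ge|q|^2/\pi^2$, which gives

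$$\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\,(1-\gamma_q)^{-1/2}\le2\ln(1+\sqrt2)<2.$$

For large $\ell$, the two averages therefore differ by at most $(2/M)\sqrt{12+5t/\lambda}$.

It remains to remove the projectors. We have $\xi-\tilde\xi=(1-P)\xi+P\xi(1-P)$, and $P$ commutes with $X_y$ on any other bundle $y$. Therefore

$$|\langle(\xi-\tilde\xi)X_y\rangle|\le2\|(1-P)\Psi\|.$$

Averaged over chains and over $j$, this is at most $2\sqrt{2\delta}+o(1)$. The error enters once in each of the two averages. Finally, because $\Psi$ has a definite electron number, the average of $\langle X_xX_y\rangle$ over all $x,y$ and $j$ is half of the average in (4), up to $o(1)$. The latter is thus at least

$$2G-8\sqrt{2\delta}-\frac4M\sqrt{12+5t/\lambda}-o(1).$$

Multiplying by $\lambda$, inserting (16) and using $\frac12U\delta-8\lambda\sqrt{2\delta}\ge-64\lambda^2/U$ completes the proof of (7).

The same proof applies to other one dimensional units. Replace the chain by any chain or ladder with a real, number conserving Hamiltonian made of bounded terms of finite range, and put its particle-hole image on the other sublattice. Let $e(\eta)$ be its groundstate energy per unit length in the field $-\eta\sum_j(\Delta_j+\Delta_j^\dagger)$. Using that groundstate as the trial state and taking $\tilde X=X$, we obtain

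$$\lambda m^2\ \ge\ \sup_\eta\left[e(0)-e(\eta)-\eta^2/\lambda\right]-C/M, \tag{20}$$

with $C$ independent of $M$. Whenever interchain mean field theory [11] predicts uniform pairing, the array therefore orders at a finite coordination number. For a unit with a divergent pair susceptibility this holds for every $\lambda>0$, which supplies the kind of three dimensional stabilization supposed in [2].

Equations (6) and (7) say nothing about infinitesimal $\lambda$ at fixed finite $U$, where some interchain correlation is needed. For two chains the alternating sign can be removed exactly, by a local and spin rotation invariant interaction of the Schulz-Shastry type [12]. Multiply the hopping terms $c^\dagger_{j+1\sigma}c_{j\sigma}$ on chains 1 and 2 by

$$e^{\,i\pi(n_{2,j}+n_{2,j+1})/4}\qquad{\rm and}\qquad e^{-i\pi(n_{1,j}+n_{1,j+1})/4}$$

respectively, and their adjoints by the conjugate phases. The resulting Hamiltonian breaks time reversal. It equals $W(H_{U,1}+H_{U,2})W^\dagger$, with

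$$W=\exp\Big[\frac{i\pi}4\sum_{j,l}{\rm sgn}(j-l)\,n_{1,j}n_{2,l}\Big].$$

Its spectrum is thus that of two independent Hubbard chains, and it has no spin gap. The pair hopping does not commute with $W$. Direct conjugation gives

$$W^\dagger\Delta^\dagger_{1,j}\Delta_{2,j}W=(\Delta^\dagger_{1,j}\Omega_{1,j})(\Delta_{2,j}\Omega_{2,j}),\qquad\Omega_j=i^N(-1)^{\sum_{l\le j}n_l}\,e^{i\pi(n_j-n_{j+1})/4}. \tag{21}$$

A Jordan-Wigner transformation for each spin turns a Hubbard chain into a local model of two species of hard core bosons $b_\sigma$, in which

$$\Delta^\dagger_j=(b^\dagger_{j\uparrow}b^\dagger_{j+1\downarrow}+b^\dagger_{j+1\uparrow}b^\dagger_{j\downarrow})\,(-1)^{N_\uparrow+\sum_{l\le j}n_l}. \tag{22}$$

The strings in (21) and (22) cancel. Apart from a phase fixed by the conserved numbers, $\Delta_j^\dagger\Omega_j$ is the local boson pair operator multiplied by $e^{i\pi(n_j-n_{j+1})/4}$. This factor has phase $0$ or $\pm\pi/4$ wherever the pair can be created. The boson groundstates are positive by the Perron-Frobenius theorem. The factor can therefore reduce the pair matrix element between groundstates by at most a factor $\sqrt2$, and cannot cancel it.

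The last step, unlike the proofs above, uses the standard Luttinger liquid description of the Hubbard chain [13]. In it $\frac12<K_\rho<1$ for $0<U<\infty$ at any density between $0$ and $1$. The leading term of the boson pair operator is $\exp[i(\Theta_\uparrow+\Theta_\downarrow)]$, where $\Theta_\sigma$ is the phase of $b_\sigma$, and its dimension is $1/(2K_\rho)$. The correlation function of (21) factorizes between the chains, so $O_s$ has dimension

$$d=1/K_\rho<2. \tag{23}$$

This is the dimension found in [2], now in the exact groundstate of an explicit Hamiltonian with both spin modes gapless.

Pair hopping between chains has been studied in several ways since [2]. Shelton and Tsvelik [14] analyzed two Luttinger liquids with interchain exchange and pair hopping. Emery, Kivelson and Zachar [15] showed that relevant pair tunneling can itself induce a spin gap, and that interchain density interactions can make it relevant. Hubbard chains with single particle hopping have been treated at weak coupling [16] and at small $U$ and doping [17]. These are field theoretic or renormalization group treatments, and they do not prove long range order. The closest precursor of our trial state is the work on frustrated and dimerized $t$-$J$ chains [6]. There the spin gap is built into the chain Hamiltonian, whereas (3) contains only Hubbard chains and $O_s$.

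Among rigorous results, Koma [18] proved superconducting order by reflection positivity for fermions with nearest neighbor pair hopping, when the single particle hopping is small compared with the pair hopping. Mishra and Senthilkumar [19] recently gave a proof for the half filled attractive Hubbard model at strong coupling. Equation (7) covers the regime $\lambda\ll t\ll U$, with repulsive $U$, which the interlayer mechanism requires. Our infrared bound follows [8], and the use of such bounds to justify mean field theory is known for classical spins [20]. The additional ingredients are the exact cancellation (11), its comparison with (14), and the projected test operator which makes (19) uniform in $U$.

The results have definite limits. The constants are far too large to apply to a real material, and the coordination number required in (7) grows as $\lambda$ decreases. The finite range proof is for the groundstate and needs alternating doping. Identical chains, positive temperature and perturbations such as weak single particle hopping are covered only for array A. We have also not determined how the phase of the condensate varies along the chains.

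In summary, singlet pair hopping alone produces superconducting long range order in highly coordinated arrays of strongly repulsive Hubbard chains, including a three dimensional array with finite range couplings. This holds for every $0<n<1$, and the coupling required vanishes at least as fast as $1/\ln(U/t)$. For two chains, an exactly solvable interaction makes the pair hopping relevant at every finite $U$ while leaving the spin excitations gapless.

---

[1] J. M. Wheatley, T. C. Hsu and P. W. Anderson, Phys. Rev. B **37**, 5897 (1988).

[2] S. P. Strong, arXiv:cond-mat/9501126.

[3] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[4] J. C. Talstra, S. P. Strong and P. W. Anderson, Phys. Rev. Lett. **74**, 5256 (1995).

[5] C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).

[6] M. Ogata, M. U. Luchini and T. M. Rice, Phys. Rev. B **44**, 12083 (1991); M. Imada, Phys. Rev. B **48**, 550 (1993).

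[7] Take array A with $U=\infty$ and $T=v=0$, and let $N_c\to\infty$ before $L$. By the norm argument preceding (14), a chain in the field $-\sum_j(\eta_j\Delta_j^\dagger+{\rm h.c.})$ has energy at least that of spinless fermions in the pair field $\sqrt2|\eta_j|$. That energy is $\frac12\sum_k\epsilon_k-\frac14{\rm Tr}|\mathcal B|$, where $\mathcal B$ is the Bogoliubov-de Gennes matrix.

For any orthonormal basis, ${\rm Tr}|\mathcal B|\le\sum_\phi\|\mathcal B\phi\|$. Choose the particle and hole standing waves, whose squared components are at most $2/L$. Then $\|\mathcal B\phi_k\|^2\le\epsilon_k^2+16y$, where $y=L^{-1}\sum_j|\eta_j|^2$. The energy per site is therefore at least $e_\infty-\Lambda(y)-o(1)$, with

$$\Lambda(y)=\int_0^\pi\frac{dk}{2\pi}\left(\sqrt{\epsilon_k^2+16y}-|\epsilon_k|\right).$$

This function is concave, and $\Lambda(y)\le C(y/t)\ln(t^2/y)$ for small $y$, with $C$ depending only on $n$.

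Average the groundstate over permutations of the chains. Any limit as $N_c\to\infty$ is a mixture of products of identical single chain states $\omega$, by the quantum de Finetti theorem [E. Størmer, J. Funct. Anal. **3**, 48 (1969)]. Apply the bound above to each $\omega$ with $\eta_j=\lambda\,\omega(\Delta_j)$, and average using concavity. The mean chain energy per site is then at least $e_\infty+2\lambda m^2-\Lambda(\lambda^2m^2)$. By (13) it is at most $e_\infty+\lambda m^2$. Thus $\lambda m^2\le\Lambda(\lambda^2m^2)$, which gives $m^2\le(t/\lambda)^2e^{-t/(C\lambda)}$ for small $\lambda$.

[8] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988) and Phys. Rev. Lett. **61**, 2582 (1988).

[9] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

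[10] This is the Gaussian domination argument of [8]. Put $C_x=X_x-h_x$. At the chosen $j$, passing from $\mathcal H$ to $\mathcal H(h)$ replaces $X_xX_y$ by $C_xC_y$ and adds $2J(C_x^2-X_x^2)$ on each bundle. Cut the torus between bundles into two mirror image halves, with fields $h'$ and $h''$. Identifying the halves by the reflection,

$$\mathcal H(h)=A(h')\otimes1+1\otimes A(h'')-J\sum_iB_i(h')\otimes B_i(h''),$$

where $A$ and the $B_i$ are real matrices. The Trotter formula gives

$$Z(h)\equiv{\rm Tr}\,e^{-\beta\mathcal H(h)}=\lim_{p\to\infty}{\rm Tr}\Big[\big(e^{-\beta A(h')/p}\otimes e^{-\beta A(h'')/p}\big)\Big(1+\frac{\beta J}p\sum_iB_i(h')\otimes B_i(h'')\Big)\Big]^p.$$

Expanded, each trace has the form $\sum_\nu\tau_\nu(h')\tau_\nu(h'')$ with real $\tau_\nu$. The Schwarz inequality gives $Z(h',h'')^2\le Z(h',h')Z(h'',h'')$.

The function $Z$ depends only on the differences $h_x-h_y$ and tends to zero as they grow, so it has a maximum. Among the maximizers choose one with the fewest bonds on which $h_x\ne h_y$. If there were such a bond, we could cut through it. Both reflected configurations would be maximizers, and one of them would have fewer such bonds. Hence $Z(h)\le Z(0)$, and $\beta\to\infty$ gives (17).

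[11] D. J. Scalapino, Y. Imry and P. Pincus, Phys. Rev. B **11**, 2042 (1975).

[12] H. J. Schulz and B. S. Shastry, Phys. Rev. Lett. **80**, 1924 (1998); A. Osterloh, L. Amico and U. Eckern, arXiv:cond-mat/0003099. The form of the transformation $W$ is due to these works.

[13] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981); H. J. Schulz, Phys. Rev. Lett. **64**, 2831 (1990); H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990).

[14] D. G. Shelton and A. M. Tsvelik, Phys. Rev. B **53**, 14036 (1996).

[15] V. J. Emery, S. A. Kivelson and O. Zachar, Phys. Rev. B **56**, 6120 (1997); reviewed by E. W. Carlson, V. J. Emery, S. A. Kivelson and D. Orgad, arXiv:cond-mat/0206217.

[16] H.-H. Lin, L. Balents and M. P. A. Fisher, Phys. Rev. B **56**, 6569 (1997).

[17] J. M. P. Carmelo, F. Guinea, K. Penc and P. D. Sacramento, arXiv:cond-mat/0401642.

[18] T. Koma, arXiv:2201.13135.

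[19] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[20] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).
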